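\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Microlocal regularity of Gevrey vectors]{A short proof of the microlocal regularity of Gevrey vectors for operators with non-negative characteristic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chinni and Derridj proved that an $s$-Gevrey vector of a second order operator with non-negative characteristic form is microlocally Gevrey of order $rs$ at every characteristic point of type $r$. We give a short proof, which includes the underlying subelliptic estimate. One explicit weight turns that estimate into an inequality whose iteration is a geometric series. The proof needs only $G^{rs}$ coefficients, instead of $G^s$.
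\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, let $D=-i\partial$, and let
\[
P=\sum_{j,k}a_{jk}(x)D_jD_k+\sum_j ib_j(x)D_j+a_0(x),
\qquad p(x,\xi)=\sum_{j,k}a_{jk}(x)\xi_j\xi_k .
\]
The matrix $A=(a_{jk})$ is real, symmetric and non-negative, the $b_j$ are real, and $a_0$ may be complex. A distribution $u$ is an \emph{$s$-Gevrey vector}, written $u\in G^s(\Omega;P)$, if for every compact $K\subset\Omega$
\[
\|P^ku\|_{L^2(K)}\le C_K^{k+1}\,((2k)!)^s,\qquad k=0,1,2,\dots
\]
One has $(x_0,\xi_0)\notin WF_\sigma(u)$ if some bounded sequence $u_N\in\mathcal E'(\Omega)$, equal to $u$ in a fixed neighbourhood of $x_0$, satisfies $|\widehat{u_N}(\xi)|\le C^{N+1}N^{\sigma N}(1+|\xi|)^{-N}$ in a fixed conic neighbourhood of $\xi_0$.

Let $p_1,\dots,p_{2n}$ be the first derivatives $\partial_{\xi_j}p$, $\partial_{x_j}p$. For a word $J$ in the letters $1,\dots,2n$, define the iterated Poisson bracket $p_J$ by $p_{(J,j)}=\{p_J,p_j\}$. The \emph{type} of $(x_0,\xi_0)$, where $\xi_0\neq0$, is the least length $|J|$ for which $p_J(x_0,\xi_0)\ne0$. In \cite{CD2} the $x$-derivatives of $p$ carry a non-vanishing normalizing factor. This gives the same type: by Leibniz' rule, such factors do not change the ideal generated by the brackets of length at most $k$, for any $k$.

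\begin{theorem}\label{main}
Let $s\ge1$, let $p(x_0,\xi_0)=0$, and let $(x_0,\xi_0)$ have finite type $r$. Suppose that the coefficients of $P$ belong to the Gevrey class $G^{rs}(\Omega)$. Then $(x_0,\xi_0)\notin WF_{rs}(u)$ for every $u\in G^s(\Omega;P)$.

If $p=\sum_l X_l(x,\xi)^2$, where the $X_l$ are smooth, real and linear in $\xi$, the same statement holds with the type computed from the $X_l$ in place of the $p_j$.
\end{theorem}

\subsection*{Previous results}
With $G^s$ coefficients, the first assertion is the main theorem of Chinni and Derridj \cite{CD2}. Its local version is due to Derridj \cite{D2}. For the local theorem for sums of squares, see Derridj \cite{D1} and Tartakoff \cite{T}. The second assertion was proved in \cite{CD1} for analytic vectors of analytic sums of squares, by adding a variable and deforming an FBI transform. It is remarked there that the method extends to integer $s$.

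The only proof of the first assertion known to me is that of \cite{CD2}. It takes a subelliptic estimate from Bolley, Camus and Nourrigat \cite{BCN} and from \cite{D2}. It then estimates the functions $\psi_N^{(\beta)}\Theta_N^{(\gamma)}D^\alpha\varphi_N^{(\delta)}P^ku$, built from sequences of Ehrenpreis cutoffs, in each of the spaces $H^{1/r},H^{2/r},\dots,H^1$. This requires commutator expansions of unbounded order and a double induction.

\subsection*{What is new}
The main contribution is the proof. We replace that scheme by the single inequality
\begin{equation}\label{key}
\|Ww\|\le Ch^{2/r}\|WPw\|+Ce^{-c\tau}\|w\|_{L^2(V)},
\qquad W=(1+|hD-\xi_0|)^{-\tau}e^{-\tau\phi(x)}\chi(x).
\end{equation}
Here $1/h$ is the frequency, $\tau$ is a small multiple of $h^{-1/(rs)}$, $V$ is a neighbourhood of $x_0$, and $\phi,\chi$ are fixed functions. The same $W$ stands on both sides, so \eqref{key} can be applied in turn to $u,Pu,P^2u,\dots$ It holds because conjugation by the weight changes the real part of $P$ by only $O(\tau^2)$, and this follows from Young's inequality. No Gevrey symbolic calculus, FBI transform or extra variable is used.

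Compared with the results above, the proof also gives two improvements. The coefficients need only be $G^{rs}$. The second assertion holds for every real $s\ge1$ and arbitrary real $b_j$.

Section~\ref{sub} proves the subelliptic estimate. This is a fixed-frequency form of the known one \cite{BCN,D2}, and it is included so that nothing from those papers is assumed. Sections~\ref{wei} and~\ref{end} replace Sections 3--6 of \cite{CD2}. The use of exponential weights follows Agmon \cite{A}. Weights with an exponent of size $h^{-1/r}$ appear, on the FBI side, in \cite{ABC,CD1}.

\subsection*{Conventions and standard facts}
We write $\|\cdot\|$ for the norm in $L^2(\R^n)$ and for the operator norm. For operators, $O(\cdot)$ refers to this norm. The constants $C,c>0$ do not depend on $h\in(0,1]$ or on the functions $v,w$ being estimated.

Put $\sigma=rs$. Since $p\ge0$, all the $p_j$ vanish where $p$ does. Thus $r\ge2$ and $\sigma>1$. The class $G_0^\sigma$ of compactly supported $G^\sigma$ functions therefore contains cutoff functions, and every $f\in G_0^\sigma$ satisfies
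\begin{equation}\label{PW}
|\hat f(\xi)|\le Ce^{-c|\xi|^{1/\sigma}};
\end{equation}
see \cite[Chapter 1]{R}.

Section~\ref{sub} uses the basic rules for the Weyl quantization $\Op(q)=q^w(x,hD)$ \cite[Chapter 4]{Z}. Let $S$ be the class of symbols on $\R^{2n}$ that are bounded, together with each derivative, uniformly in $h$. For $q,q'\in S$, the operator $\Op(q)$ is $O(1)$, it is self-adjoint if $q$ is real, and
\begin{equation}\label{calc}
\begin{gathered}
\Op(q)=q(x,hD)+O(h),\qquad \Op(q)\Op(q')=\Op(qq')+O(h),\\
\tfrac ih[\Op(q),\Op(q')]\in\Op(\{q,q'\}+hS).
\end{gathered}
\end{equation}

By translation and homogeneity we take $x_0=0$ and $|\xi_0|=1$. We multiply $P$ on the left by the square of a real $G_0^\sigma(\Omega)$ cutoff equal to $1$ on a ball $V$ about $0$. The coefficients then lie in $G_0^\sigma(\R^n)$, and for some $R$
\begin{equation}\label{vec}
\|P^ku\|_{L^2(V)}\le R^{k+1}k^{2sk},\qquad k\ge0\quad(0^0=1).
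\end{equation}
Finally, let $Q(v)=\sum_{j,k}\langle a_{jk}D_kv,D_jv\rangle\ge0$.

\section{The subelliptic estimate}\label{sub}

\begin{proposition}\label{coer}
There is $\delta>0$ such that, for all small $h$ and all $v\in H^1(\R^n)$,
\[
\|v\|\le C\Big(h^{1/r}Q(v)^{1/2}+\|\one_{|x|\ge\delta}\,v\|+\|\one_{|hD-\xi_0|\ge\delta}\,v\|\Big).
\]
\end{proposition}

Fix a real $\zeta\in C_0^\infty(\R^n)$ equal to $1$ near $\xi_0$, and put
\[
q_j=\zeta(\xi)p_j(x,\xi)\in C_0^\infty(\R^{2n}),\qquad Y_j=\tfrac ih\Op(q_j).
\]
The $Y_j$ are bounded and skew-adjoint. Set $q_{(J,j)}=\{q_J,q_j\}$ and $Y_{(J,j)}=[Y_J,Y_j]$. The first lemma combines the Lipschitz square root of \cite{F,PS} with Friedrichs' commutator lemma. We recall both proofs.

\begin{lemma}\label{first}
$\|Y_jv\|\le C\big(Q(v)^{1/2}+\|v\|\big)$ for $v\in H^1$.
\end{lemma}

\begin{proof}
We first check that $B=A^{1/2}$ is Lipschitz. For $z\in\R^n$, Taylor's formula for the non-negative function $A(x)z\cdot z$ gives $|(\partial_jA)z\cdot z|\le C|z|(Az\cdot z)^{1/2}$. At a given point, let $z_k$ be orthonormal eigenvectors of the smooth matrix $B_\eps=(A+\eps)^{1/2}$, with eigenvalues $\beta_k>0$. Differentiating $B_\eps^2=A+\eps$ and taking $z=z_k\pm z_l$, we get
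\[
(\beta_k+\beta_l)\,|(\partial_jB_\eps)z_k\cdot z_l|=|(\partial_jA)z_k\cdot z_l|\le C(\beta_k+\beta_l).
\]
So $\partial_jB_\eps$ is bounded uniformly in $\eps>0$, and $B$ is Lipschitz.

Put $X_l(x,\xi)=\sum_kB_{lk}(x)\xi_k$. Then $p=\sum X_l^2$ and $Q(v)=\sum\|X_l(x,D)v\|^2$. Differentiating $p=\sum X_l^2$ shows that, for almost every $x$, $q_j$ is a finite sum of terms $f(x)X_l(x,\xi)\theta(\xi)$ with $f\in L^\infty$ and $\theta\in C_0^\infty$. By \eqref{calc}, $Y_j$ is the sum of the corresponding operators $ifX_l(x,D)\theta(hD)$, up to $O(1)$.

It remains to see that $[X_l(x,D),\theta(hD)]=O(1)$. For a bounded Lipschitz function $b$,
\[
[bD_k,\theta(hD)]=[b,D_k\theta(hD)]+\theta(hD)\,(D_kb).
\]
The last term is $O(1)$. The first term on the right has kernel $(b(x)-b(y))h^{-n-1}K((x-y)/h)$ with $K$ a Schwartz function, so it is $O(1)$ by Young's inequality.
\end{proof}

The second lemma holds for any finite family of bounded skew-adjoint operators. It uses commutators of flows, as in H\"ormander \cite{H}; compare \cite{BCN}.

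\begin{lemma}\label{comm}
Suppose that $\|Y_J\|\le\Lambda$ for $|J|\le r+1$. Then for $|I|=r$ and $0<t\le1$,
\[
t^r\|Y_Iv\|\le C_r\Big(t\sum_j\|Y_jv\|+(\Lambda t^{r+1}+\Lambda^2t^{2r})\|v\|\Big).
\]
\end{lemma}

\begin{proof}
Define unitary operators by $U_j(t)=e^{tY_j}$ and $U_{(J,j)}=U_JU_jU_J^{-1}U_j^{-1}$. Since
\[
U_{(J,j)}-1=[U_J-1,U_j-1]\,U_J^{-1}U_j^{-1},
\]
the power series of $U_J(t)$ begins with $1+t^{|J|}Y_J$. Write $U=U_I=e^{tZ_1}\cdots e^{tZ_m}$, where each $Z_i$ is some $\pm Y_j$ and $m$ depends only on $r$. By unitarity,
\begin{equation}\label{move}
\|(U(t)-1)v\|\le\sum_i\|(e^{tZ_i}-1)v\|\le t\sum_i\|Z_iv\|.
\end{equation}

Now consider
\[
H(t)=U'(t)U(t)^{-1}=\sum_ie^{t\ad Z_1}\cdots e^{t\ad Z_{i-1}}Z_i .
\]
Each $e^{t\ad Z_i}$ is a unitary conjugation and preserves norms. So for $|J|=k\le r$, Taylor's formula gives
\[
\Big\|e^{t\ad Z_i}\big(t^{k-1}Y_J\big)-\sum_{l=0}^{r-k}\frac{t^{k+l-1}}{l!}(\ad Z_i)^lY_J\Big\|\le\Lambda t^r .
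\]
Every term of this sum is again a multiple of some $t^{|J'|-1}Y_{J'}$ with $|J'|\le r$. Repeated use of this bound shows that $H(t)$ is a polynomial of degree less than $r$, plus an error of norm at most $C_r\Lambda t^r$. The power series of $U$ forces the polynomial to be $rt^{r-1}Y_I$.

In particular $H(t)=O(\Lambda t^{r-1})$, and $U'=HU$ gives $U(t)-1=O(\Lambda t^r)$. Hence
\[
U'(t)=H(t)+H(t)(U(t)-1)=rt^{r-1}Y_I+O(\Lambda t^r+\Lambda^2t^{2r-1}),
\]
with constants depending only on $r$. Integrate from $0$ to $t$ and use \eqref{move}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coer}]
Choose $I$ with $|I|=r$ and $q_I(0,\xi_0)\ne0$. By \eqref{calc}, $hY_J=i\Op(q_J)+O(h)$ for every $J$. Apply Lemma~\ref{comm} with $\Lambda=C/h$ and $t^r=\eps h$, where $0<\eps\le1$. Dividing by $\eps$ and using Lemma~\ref{first}, we obtain
\begin{equation}\label{qI}
\|\Op(q_I)v\|\le C\eps^{-1}h^{1/r}\big(Q(v)^{1/2}+\|v\|\big)+C\eps\|v\|,
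\end{equation}
with $C$ independent of $\eps$.

Choose $\delta>0$ and $\theta\in C_0^\infty(\R^n;[0,1])$, equal to $1$ on the ball of radius $\delta$ about $0$, such that $q_I\ne0$ on the support of $\theta(x)\theta(\xi-\xi_0)$. Put $q'=\theta(x)\theta(\xi-\xi_0)/q_I\in S$. Then \eqref{calc} gives
\[
1=\Op(q')\Op(q_I)+O(h)+(1-\theta(x))+\theta(x)\big(1-\theta(hD-\xi_0)\big).
\]
Apply this to $v$ and use \eqref{qI}. Taking first $\eps$ and then $h$ small absorbs the multiples of $\|v\|$.
\end{proof}

\section{The weighted inequality}\label{wei}

Proposition~\ref{coer} remains true if $\delta$ is decreased, so assume that $\delta\le1$ and $\{|x|<\delta\}\subset V$. Choose $G^\sigma$ functions $\chi,\phi,g$ with values in $[0,1]$ such that
\[
\supp\chi\subset\{|x|<\delta\},\qquad \phi=1\text{ near }\supp(1-\chi),\qquad
\phi=0\text{ on }\supp g,\qquad g=1\text{ near }0 .
\]
Thus $g$, $1-\phi$, $\chi$ are three nested cutoffs. For $\kappa\in(0,1]$ put
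\[
\tau=\kappa h^{-1/\sigma},\qquad \rho(\xi)=1+|h\xi-\xi_0|,\qquad
M=\rho(D)^{-\tau},\qquad W=Me^{-\tau\phi}\chi .
\]
We always take $h$ so small that $\tau\ge2$. Then $W$ maps $L^2(V)$ into $H^2(\R^n)$, and $\|Ww\|\le\|w\|_{L^2(V)}$. Since $\sigma\ge r$,
\begin{equation}\label{small}
h\tau\le h^{1/r}\tau\le\kappa .
\end{equation}
Until $\kappa$ is fixed at the end of this section, all constants are independent of $\kappa$.

\begin{lemma}\label{conj}
Let $f\in G_0^\sigma$, $f^+=MfM^{-1}$ and $f^-=M^{-1}fM$. If $\kappa$ is small enough, depending on $f$, then
\[
f^+-f=O(h\tau),\qquad (f^+-f)D_j=O(\tau),\qquad D_j(f^++f^--2f)D_k=O(\tau^2),
\]
and $\|\widehat{f^+v}\|_{L^\infty}\le C\|v\|$.
\end{lemma}

\begin{proof}
On the Fourier side, $f^\pm$ has kernel $(2\pi)^{-n}\hat f(\xi-\eta)e^{\pm L}$, where $L=\tau\log(\rho(\eta)/\rho(\xi))$. Put $d=|\xi-\eta|$ and $\mu=\min(\rho(\xi),\rho(\eta))\ge1$. Since $|\rho(\xi)-\rho(\eta)|\le hd$ and $\rho(\xi)\ge h|\xi|$,
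\[
|L|\le\tau\log(1+hd/\mu),\qquad \max(1,h|\xi|,h|\eta|)\le(1+d)\mu .
\]
The inequalities $\log(1+y)\le\sigma y^{1/\sigma}$ and $\log(1+y)\le y$ now give
\begin{equation}\label{L}
|L|\le\sigma\kappa\, d^{1/\sigma},\qquad |L|\max(h^{-1},|\xi|,|\eta|)\le\tau d(1+d).
\end{equation}
By \eqref{PW} and the first bound, $|\hat f(\xi-\eta)|e^{|L|}\le Ce^{-cd^{1/\sigma}}$ for small $\kappa$. The $L^\infty$ estimate follows by Cauchy--Schwarz.

Next, $|e^L-1|\le|L|e^{|L|}$ and $|e^L+e^{-L}-2|\le L^2e^{|L|}$. By the second bound in \eqref{L}, the kernels of the three operators are at most $h\tau$, $\tau$ and $\tau^2$, respectively, times $C(1+d)^4e^{-cd^{1/\sigma}}$. This is an integrable function of $\xi-\eta$, so Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{step}
One can fix $\kappa$ so that \eqref{key} holds for all small $h$ and all $w\in L^2(V)$ with $Pw\in L^2(V)$.
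\end{proposition}

\begin{proof}
Put $v=Ww\in H^2$ and $E=h^{-1}(1+\delta)^{-\tau}\|w\|_{L^2(V)}$. Note that $e^{-\tau}\le(1+\delta)^{-\tau}$. We bound the three terms on the right in Proposition~\ref{coer}.

\emph{The energy.} Replacing $\partial_j$ by $\partial_j+\tau\partial_j\phi$ in $P$ gives
\[
P_\tau:=e^{-\tau\phi}Pe^{\tau\phi}
=\sum_{j,k}D_ja_{jk}D_k+\sum_j(b_j'+\tau b_j'')\partial_j+c_0+\tau c_1+\tau^2c_2 .
\]
The functions $b_j',b_j'',c_0,c_1,c_2$ lie in $G_0^\sigma$ and do not depend on $\tau$, and $b_j',b_j''$ are real. Conjugation by $M$ replaces each coefficient $f$ by $f^+$. For real $f$ we have $(f^+)^*=f^-$. Hence the symmetry of $A$ and Lemma~\ref{conj} give
\begin{align*}
\re\sum_{j,k}\langle D_ja_{jk}^+D_kv,v\rangle
&=\tfrac12\sum_{j,k}\langle D_j(a_{jk}^++a_{jk}^-)D_kv,v\rangle=Q(v)+O(\tau^2)\|v\|^2,\\
\re\langle f^+\partial_jv,v\rangle
&=-\tfrac12\langle(\partial_jf)v,v\rangle+\re\langle(f^+-f)\partial_jv,v\rangle=O(\tau)\|v\|^2
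\end{align*}
for $f=b_j',b_j''$. Also $c_i^+=O(1)$. Therefore
\[
Q(v)\le\re\langle MP_\tau M^{-1}v,v\rangle+C\tau^2\|v\|^2 .
\]
Since $\phi=1$ near $\supp\nabla\chi$,
\[
MP_\tau M^{-1}v=Me^{-\tau\phi}P(\chi w)=WPw+e^{-\tau}M[P,\chi]w .
\]
The operator $[P,\chi]\colon L^2(V)\to H^{-1}$ is bounded, and $M\colon H^{-1}\to L^2$ has norm at most $2/h$. Thus
\begin{equation}\label{energy}
Q(v)\le(\|WPw\|+CE)\|v\|+C\tau^2\|v\|^2 .
\end{equation}

\emph{The two tails.} The definition of $M$ gives $\|\one_{|hD-\xi_0|\ge\delta}\,v\|\le E$. Since $\phi=1$ on $\supp(1-\chi)$, we have $(1-\chi^+)v=e^{-\tau}M(1-\chi)\chi w$. So by Lemma~\ref{conj},
\[
\|\one_{|x|\ge\delta}\,v\|\le\|(1-\chi)v\|\le\|(1-\chi^+)v\|+\|(\chi^+-\chi)v\|\le E+Ch\tau\|v\| .
\]

Insert these bounds and \eqref{energy} into the square of the inequality in Proposition~\ref{coer}. By \eqref{small},
\[
\|v\|^2\le C\big(h^{2/r}\|WPw\|+E\big)\|v\|+CE^2+C\kappa^2\|v\|^2 .
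\]
Fix $\kappa$ so small that $C\kappa^2\le\frac12$ and that Lemma~\ref{conj} applies to $g$ and to the finitely many functions used above. Then $\|v\|\le Ch^{2/r}\|WPw\|+CE$. Finally, $h^{-1}=(\tau/\kappa)^\sigma$, so $E\le Ce^{-c\tau}\|w\|_{L^2(V)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

Apply \eqref{key} to $u,Pu,\dots,P^{N-1}u$. With $C,c$ the constants in \eqref{key}, this gives
\[
\|Wu\|\le(Ch^{2/r})^N\|P^Nu\|_{L^2(V)}+Ce^{-c\tau}\sum_{k<N}(Ch^{2/r})^k\|P^ku\|_{L^2(V)} .
\]
Take $N=\lfloor\eps\tau\rfloor$, where $CR\eps^{2s}=\frac12$. Since $\sigma=rs$, we have $h^{2/r}N^{2s}\le\eps^{2s}$. So by \eqref{vec},
\[
(Ch^{2/r})^k\|P^ku\|_{L^2(V)}\le R\,2^{-k},\qquad 0\le k\le N .
\]
Hence, for some $C',c'>0$ and all small $h$,
\[
\|Wu\|\le R\,2^{-N}+2CRe^{-c\tau}\le C'e^{-c'\tau}.
\]

On $\supp g$ we have $e^{-\tau\phi}\chi=1$, so $M(gu)=g^+Wu$. The last estimate of Lemma~\ref{conj} and the continuity of $\widehat{gu}$ give
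\[
|\widehat{gu}(\xi)|\le C\rho(\xi)^\tau e^{-c'\tau}\qquad\text{for all }\xi\text{ and all small }h .
\]
For large $\xi$ in the cone $\big|\xi/|\xi|-\xi_0\big|<c'/2$, choose $h=1/|\xi|$. Then $\rho(\xi)^\tau\le e^{c'\tau/2}$, and therefore
\[
|\widehat{gu}(\xi)|\le C\exp\big(-\tfrac12c'\kappa|\xi|^{1/\sigma}\big).
\]
As $\widehat{gu}$ is bounded, this holds in the whole cone after increasing $C$. Since $e^{-y}\le(\sigma N/y)^{\sigma N}$ for all $y>0$ and $N\ge1$, the constant sequence $u_N=gu$ shows that $(x_0,\xi_0)\notin WF_{rs}(u)$.

For the second assertion, take $p_l=X_l$, multiplied by the cutoff whose square multiplied $P$. These functions vanish where $p$ does, so again $r\ge2$. We have $Q(v)=\sum\|p_l(x,D)v\|^2$ and $Y_l=ip_l(x,D)\zeta(hD)+O(1)$, so Lemma~\ref{first} follows from the last paragraph of its proof. The rest of the argument is unchanged.\qed

\begin{thebibliography}{99}

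\bibitem{A} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{ABC} P. Albano, A. Bove and G. Chinni, Minimal microlocal Gevrey regularity for ``sums of squares'', \emph{Int. Math. Res. Not.} (2009), 2275--2302.

\bibitem{BCN} P. Bolley, J. Camus and J. Nourrigat, La condition de H\"ormander--Kohn pour les op\'erateurs pseudo-diff\'erentiels, \emph{Comm. Partial Differential Equations} 7 (1982), 197--221.

\bibitem{CD1} G. Chinni and M. Derridj, On the microlocal regularity of the analytic vectors for ``sums of squares'' of vector fields, arXiv:2201.09449 (2022).

\bibitem{CD2} G. Chinni and M. Derridj, On the microlocal regularity of the Gevrey vectors for second order partial differential operators with non negative characteristic form of first kind, arXiv preprint, March 2024.

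\bibitem{D1} M. Derridj, Local estimates for H\"ormander's operators of first kind with analytic Gevrey coefficients and application to the regularity of their Gevrey vectors, \emph{Pacific J. Math.} 302 (2019), no.~2.

\bibitem{D2} M. Derridj, Gevrey regularity of Gevrey vectors of second-order partial differential operators with non-negative characteristic form, \emph{Complex Anal. Synerg.} 6 (2020), article 10.

\bibitem{F} M. I. Freidlin, On the factorization of non-negative definite matrices, \emph{Theory Probab. Appl.} 13 (1968), 354--356.

\bibitem{H} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{PS} R. S. Phillips and L. Sarason, Elliptic-parabolic equations of the second order, \emph{J. Math. Mech.} 17 (1968), 891--917.

\bibitem{R} L. Rodino, \emph{Linear Partial Differential Operators in Gevrey Spaces}, World Scientific, 1993.

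\bibitem{T} D. S. Tartakoff, On local Gevrey regularity for Gevrey vectors of subelliptic sums of squares -- an elementary proof of a sharp Gevrey Kotake--Narasimhan theorem, arXiv:1708.02978 (2017).

\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
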